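\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage{times}\usepackage{geometry}

\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}

\title[Knots with $g(E(K))=2$ and the genus of $E(nK)$]{Knots with $g(E(K)) = 2$ \\[3pt] and the Heegaard genus of $E(nK)$ for all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every knot $K \subset S^3$ with $g(E(K))=2$ satisfies $g(E(nK)) = 2n - \lfloor (n-1)/b \rfloor$, where $b$ is the torus bridge number of $K$, and that every $b \geq 1$ occurs for infinitely many such knots. More generally, we compute the Heegaard genus of the exterior of any connected sum of tunnel number one knots. It follows that every rational number in $[0,1)$ is the growth rate of the tunnel number of some knot.
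\end{abstract}
\maketitle

For a knot $K \subset S^3$ we write $E(K)$ for the exterior, $g(E(K))$ for its Heegaard genus, and $t(K) = g(E(K))-1$ for the tunnel number. The connected sum of $n$ copies of $K$ is written $nK$. Tunnel systems of two knots can be combined at the cost of one more tunnel, and so:
\begin{equation}
\label{eq:upper}
g(E(K_1 \# K_2)) \leq g(E(K_1)) + g(E(K_2)).
\end{equation}
For $b \geq 1$, a $(g,b)$ position of $K$ is a genus $g$ Heegaard splitting of $S^3$ in which each handlebody meets $K$ in $b$ simultaneously boundary parallel arcs. Let $b_0(K)$ be the bridge number of $K$. Let $b_1(K)$ be its \emph{torus bridge number}, the least $b \geq 1$ for which $K$ admits a $(1,b)$ position.

Morimoto \cite[Proposition~1.3]{mc} showed that Inequality~(\ref{eq:upper}) is strict when one of the $K_i$ admits a $(t(K_i),1)$ position, and he conjectured the converse. Kobayashi and Rieck disproved the conjecture. They showed that $g(E(nK)) < n\,g(E(K))$ for every $K$ and all large $n$ \cite{crelle}, that knots of high distance with $g(E(K))=2$ have $g(E(3K))=6$ \cite{kr}, and that sufficiently high distance gives additivity for any prescribed number of summands \cite{big}. Counterexamples with prime knots are due to Li and Qiu \cite{lq}.

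These results do not say at which $n$ additivity stops, or what happens afterwards. For m-small knots, Kobayashi and Rieck \cite{growth} expressed $g(E(nK))$ in terms of the bridge numbers of $K$ in all genera. However, knots with $g(E(K))=2$ need not be m-small \cite{es}. Moreover, although their torus bridge numbers are unbounded \cite{jt,mms,btz}, to our knowledge no value larger than $2$ had been determined. We prove:

\begin{thm}
\label{thm:main}
Let $K \subset S^3$ be any knot with $g(E(K))=2$. Then for every $n \geq 1$,
$$g(E(nK)) = 2n - \left\lfloor \frac{n-1}{b_1(K)} \right\rfloor.$$
In particular, $g(E(nK)) = 2n$ if and only if $n \leq b_1(K)$.
\end{thm}

\begin{thm}
\label{thm:exist}
For every $b \geq 1$ there are infinitely many twisted torus knots $K$ with $g(E(K))=2$ and $b_1(K)=b$. They are hyperbolic if $b \geq 2$, and they satisfy $\rank \pi_1(E(nK)) = g(E(nK))$ for all $n$.
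\end{thm}

Together, these two theorems list all the sequences $g(E(nK))$ that begin with $2$. Theorem~\ref{thm:main} is a special case of the following:

\begin{thm}
\label{thm:sum}
Let $K_1,\dots,K_n \subset S^3$ be knots with $g(E(K_i))=2$. Arrange the $2n$ integers
$$b_1(K_i), \qquad b_0(K_i)-b_1(K_i) \qquad (i=1,\dots,n)$$
in order as $c_1 \leq \dots \leq c_{2n}$, and let $j \geq 0$ be the largest integer with $c_1+\dots+c_j \leq n-1$. Then
$$g(E(K_1 \# \cdots \# K_n)) = 2n-j.$$
\end{thm}

\begin{rmk}
The upper bound in Theorem~\ref{thm:sum} uses the swallow follow construction of \cite{crelle,growth}. The lower bound rests on the additivity of net extent, proved by Taylor and Tomova \cite{tt1,tt2}. The bridge number disappears from Theorem~\ref{thm:main} because $b_0(K) \geq 2b_1(K)$ (Lemma~\ref{lem:half}), which we derive from the work of Cho and McCullough \cite{cm1,cm2}. The proof of Theorem~\ref{thm:exist} is independent of \cite{tt1,tt2,cm1,cm2} and does not use the curve complex.
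\end{rmk}

The \emph{growth rate} of the tunnel number was defined in \cite{crelle} as
$$\gr_t(K) = \limsup_{n \to \infty} \frac{g(E(nK)) - n\,g(E(K)) + n-1}{n-1}.$$
Baker, Kobayashi and Rieck \cite{bkr} showed that it takes infinitely many values. The values that had been identified for knots in $S^3$ are $-1/2$, $0$ and $1/2$ (see \cite{bkr,growth}). Our theorems imply:

\begin{cor}
\label{cor:growth}
\begin{enumerate}
\item The growth rates of knots with $g(E(K))=2$ are exactly the numbers $1-1/b$, $b \geq 1$.
\item The growth rates of connected sums of such knots are exactly the rational numbers in $[0,1)$.
\item For all $g \geq 2$ and $b \geq 1$ there are infinitely many knots $K$ with $g(E(nK)) = gn - \lfloor (n-1)/b \rfloor$ for all $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Theorems~\ref{thm:main} and~\ref{thm:exist}.

For (2), let $K$ have $m$ summands, with $c_1,\dots,c_{2m}$ and $j$ as in Theorem~\ref{thm:sum}. The $c_i$ add up to at least $2m$, so $j<2m$. The integer $R = m-(c_1+\dots+c_j)$ satisfies $1 \leq R \leq c_{j+1}$. The list for $nK$ repeats each $c_i$ $n$ times, and therefore
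$$g(E(nK)) = n\,g(E(K)) - \lfloor (nR-1)/c_{j+1} \rfloor.$$
Hence $\gr_t(K) = 1-R/c_{j+1}$, a rational number in $[0,1)$. Conversely, let $1 \leq m \leq b$ and let $J$ be a knot with $g(E(J))=2$ and $b_1(J)=b$. Theorem~\ref{thm:main} gives $g(E(mJ))=2m$ and $\gr_t(mJ) = 1-m/b$.

For (3), let $K$ be the sum of such a knot $J$ and $g-2$ torus knots of bridge number greater than $b$. By Lemma~\ref{lem:half} the list for $nK$ begins with $n(g-2)$ copies of $1$, followed by $n$ copies of $b$. Now apply Theorem~\ref{thm:sum}.
\end{proof}

The counterexample to Morimoto's Conjecture in \cite{kr} involves an undetermined number of summands. We can now make it explicit:

\begin{cor}
\label{cor:mc}
Suppose $g(E(K))=2$ and $b_1(K)=3$, and let $K_1=K_2=2K$. Then $g(E(K_i))=4$ and $g(E(K_1 \# K_2))=7$, but $K_i$ admits no $(t(K_i),1)$ position.
\end{cor}

\begin{proof}
The genera are given by Theorem~\ref{thm:main}. That theorem also gives $g(E(K_i \# K)) = 6 = 4+2$, which rules out a $(t(K_i),1)$ position by \cite[Proposition~1.3]{mc}.
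\end{proof}

Corollary~\ref{cor:mc} shows that the additivity criterion of Theorem~\ref{thm:main} does not extend to arbitrary knots by simply replacing the torus with a surface of genus $t(K)$. We obtain no formula for prime knots with $g(E(K)) \geq 3$, and we do not determine the negative growth rates.

\section{The proof of the formula.}

For a knot with $g(E(K))=2$ we set $b_2(K)=0$. Such a knot is nontrivial, so $b_0(K) \geq 2$, and tubing a bridge sphere along one bridge gives $b_1(K) \leq b_0(K)-1$. Thus:
\begin{equation}
\label{eq:mono}
2+b_2(K) \leq 1+b_1(K) \leq b_0(K).
\end{equation}
Throughout this section $K_1,\dots,K_n$ are knots with $g(E(K_i))=2$.

\begin{lem}
\label{lem:upper}
If $g_1,\dots,g_n \in \{0,1,2\}$ and $\sum b_{g_i}(K_i) \leq n-1$, then $g(E(K_1 \# \cdots \# K_n)) \leq \sum g_i$.
\end{lem}

\begin{proof}
Let $r$ be the number of indices with $g_i=2$. If $r=n$ we use Inequality~(\ref{eq:upper}). Otherwise let $K'$ be the sum of the other $n-r$ knots, and let $g'$ be the sum of their $g_i$. The connected sum of their $(g_i,b_{g_i}(K_i))$ positions is a $(g',b')$ position of $K'$ (see \cite{doll}), where
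$$1 \leq b' = \sum b_{g_i}(K_i) - (n-r-1) \leq r.$$
After perturbing, we may assume that $b'=r$. Let $V$ and $W$ be the two handlebodies.

Remove a neighborhood of the $r$ arcs $K' \cap V$ from $V$ and add it to $W$. We obtain a Heegaard splitting $V' \cup W'$ of genus $g'+r$ in which $K'$ is a core of $W'$. The meridians $\gamma_1,\dots,\gamma_r$ of these arcs are dual to the bridge disks, so they are simultaneously cores of $V'$. Hence the exterior of $K' \cup \gamma_1 \cup \dots \cup \gamma_r$ has a Heegaard splitting of genus $g'+r$.

Gluing the exteriors of the remaining $r$ knots to the tori $\partial N(\gamma_1),\dots,\partial N(\gamma_r)$, as swallow follow tori, yields $E(K_1 \# \cdots \# K_n)$. Amalgamation \cite[Remark~2.7]{schultens} gives a splitting of genus $(g'+r)+r(2-1) = \sum g_i$.
\end{proof}

For the reverse inequality we recall the setting of \cite{tt1,tt2}, specialized to a knot $K \subset S^3$. A \emph{v.p.-compressionbody} is a connected pair $(C, K \cap C)$ built as follows. One starts with balls containing at most one trivial arc, and with products $F \times [0,1]$ containing vertical arcs, where $F$ is a closed surface. One then attaches $1$-handles to the balls and to the surfaces $F \times \{1\}$. Each $1$-handle either misses $K$ or meets $K$ in its core. The surfaces $F \times \{0\}$ form $\partial_- C$, and the rest of the boundary is $\partial_+ C$.

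A \emph{multiple v.p.-bridge surface} is a closed surface $\cS = \cS^+ \sqcup \cS^-$ that cuts $(S^3,K)$ into v.p.-compressionbodies. Each component of $\cS^+$ (a \emph{thick} surface) is the positive boundary of both adjacent pieces. Each component of $\cS^-$ (a \emph{thin} surface) lies in the negative boundary of both. As in \cite{tt1,tt2}, these surfaces carry coherent transverse orientations. Writing $g(\cdot)$ also for the total genus of a surface, put
$$\gamma(\cS) = g(\cS^+)-g(\cS^-), \qquad \beta(\cS) = \tfrac12\big(|\cS^+ \cap K| - |\cS^- \cap K|\big).$$

Consider the graph whose vertices are the thick surfaces and whose edges are the thin surfaces. Closed surfaces in $S^3$ separate, so this graph is a tree and $\beta(\cS)$ is an integer. It follows that the net Euler characteristic of \cite{tt2} is $2\gamma(\cS)-2$, and that the net extent is the integer $\gamma(\cS)+\beta(\cS)-1$. For $g \geq 0$ let
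$$\epsilon_g(K) = \min\{\gamma(\cS)+\beta(\cS)-1 \ : \ \gamma(\cS) \leq g\}.$$
This is the invariant $\operatorname{netext}_{2g-2}(S^3,K)$ of \cite{tt2}. In the next proposition, (1) is \cite[Main Theorem]{tt1} together with \cite[Section~3]{tt2}, (2) is the detection of the unknot by net extent in \cite{tt2}, and (3) is the Additivity Theorem of \cite{tt2}.

\begin{pro}[Taylor and Tomova]
\label{pro:tt}
Let $K \subset S^3$ be a nontrivial knot and $g \geq 0$.
\begin{enumerate}
\item The minimum $\epsilon_g(K)$ is attained by a surface $\cS$ for which every thin surface meets $E(K)$ in an essential surface.
\item $\epsilon_g(K) > 0$.
\item If $J_1,\dots,J_n$ are the prime factors of $K$, then there are integers $g_i \geq 0$ with $\sum g_i \leq g$ and $\epsilon_g(K) = \sum \epsilon_{g_i}(J_i)$.
\end{enumerate}
\end{pro}

We will also use that knots with $g(E(K))=2$ are prime \cite{norwood}. More generally, by Gordon and Reid \cite{gr}, their exteriors contain no essential planar surface with meridional boundary.

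\begin{lem}
\label{lem:extent}
If $g(E(K))=2$ and $g' = \min\{g,2\}$, then $\epsilon_g(K) \geq g'+b_{g'}(K)-1$.
\end{lem}

\begin{proof}
For $g \geq 2$ this is Proposition~\ref{pro:tt}(2). Suppose $g \leq 1$, and let $\cS$ be given by Proposition~\ref{pro:tt}(1). By (\ref{eq:mono}) it is enough to show that $K$ admits a $(\gamma(\cS),\beta(\cS))$ position.

Root the tree above at a thick surface $\Sigma$. Pair each thin surface with the adjacent thick surface that is farther from the root; the latter has at least the same genus. This shows that $g(\Sigma) \leq \gamma(\cS)$. Hence every component of $\cS$ has genus at most one. By \cite{gr} and the irreducibility of $E(K)$, no thin surface is a sphere. Therefore either $\cS$ is a single sphere, or $\gamma(\cS)=1$ and $\cS$ consists of parallel Heegaard tori.

\medskip

\noindent{Claim.} In each piece $C$, every component of $K \cap C$ meets $\partial_+ C$.

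\begin{proof}
The piece $C$ is a ball, a solid torus, or a torus cross an interval, so its handle structure includes at most one product. A component of $K \cap C$ that misses $\partial_+ C$ therefore traces out a cycle in the graph of handles of $C$. This graph has first Betti number $g(\partial_+ C)-g(\partial_- C)$. So $C$ is a solid torus, and $K$ is its core. Since $C$ is unknotted and $K$ is nontrivial, this is a contradiction.
\end{proof}

By the claim, the $1$-handles that meet $K$ can be cancelled against balls containing arcs. Thus $K \cap C$ consists of vertical arcs and of
$$\tfrac12\big(|\partial_+ C \cap K| - |\partial_- C \cap K|\big)$$
arcs that are simultaneously parallel into $\partial_+ C$. Summing over all pieces, there are $2\beta(\cS)$ arcs of the second kind. If $\cS$ is a sphere, it is therefore a $(0,\beta(\cS))$ position.

Otherwise the pieces combine to give a height function on $S^3$ whose regular levels are Heegaard tori. On $K$ it has one critical point for each arc of the second kind, and no others. Raising the maxima of $K$ above its minima gives a $(1,\beta(\cS))$ position.
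\end{proof}

\begin{lem}
\label{lem:min}
$g(E(K_1 \# \cdots \# K_n))$ is the minimum of $\sum g_i$ over all $g_1,\dots,g_n \in \{0,1,2\}$ with $\sum b_{g_i}(K_i) \leq n-1$.
\end{lem}

\begin{proof}
Let $K = K_1 \# \cdots \# K_n$ and $g = g(E(K))$. By Lemma~\ref{lem:upper}, $g$ is at most the minimum.

A genus $g$ Heegaard surface of $E(K)$ is a v.p.-bridge surface with $\gamma=g$ and $\beta=0$, so $\epsilon_g(K) \leq g-1$. The $K_i$ are the prime factors of $K$. By Proposition~\ref{pro:tt}(3) and Lemma~\ref{lem:extent} there are $g_i \in \{0,1,2\}$ with
$$\sum g_i \leq g \qquad \text{and} \qquad \sum \big(g_i+b_{g_i}(K_i)\big) \leq g+n-1.$$
Choose such $g_i$ with $\sum g_i$ as large as possible, and suppose that $\sum b_{g_i}(K_i) > n-1$. Then $\sum g_i < g$, and some $g_i$ is less than $2$. By (\ref{eq:mono}), increasing this $g_i$ by one preserves both inequalities, contrary to our choice. Hence $\sum b_{g_i}(K_i) \leq n-1$, and the minimum is at most $g$.
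\end{proof}

It remains to compare $b_0$ and $b_1$. Let $H \cup H'$ be the genus $2$ Heegaard splitting of $S^3$. By a \emph{disk} we now mean a nonseparating disk in $H$. For a disk $\tau$, let $K_\tau$ be the core of the solid torus obtained by cutting $H$ along $\tau$. A disk is \emph{primitive} if its boundary crosses the boundary of some disk in $H'$ exactly once; this happens if and only if $K_\tau$ is trivial. The knots with $g(E(K))=2$ are the knots $K_\tau$ with $\tau$ nonprimitive.

In the following proposition, (1)--(3) describe the cabling sequence of $\tau$ (\cite[Theorem~13.2]{cm1}, reviewed in \cite[Section~2]{cm2}). Part (4) is \cite[Lemma~4.2]{cm2}, which relies on the tunnel leveling theorem of Goda, Scharlemann and Thompson \cite{gst}.

\begin{pro}[Cho and McCullough]
\label{pro:cm}
For every nonprimitive disk $\tau$ there are nonprimitive disks $\tau_0,\dots,\tau_s=\tau$ and pairs of disks $\Pi_0,\dots,\Pi_s$ such that:
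\begin{enumerate}
\item The three disks of $\Pi_i \cup \{\tau_i\}$ are disjoint and pairwise nonparallel.
\item Both disks of $\Pi_0$ are primitive.
\item $\Pi_{i+1}$ consists of $\tau_i$ and one disk of $\Pi_i$.
\item If $\Pi_i = \{\lambda,\rho\}$ contains no primitive disk, then $b_0(K_\lambda)+b_0(K_\rho) \leq b_0(K_{\tau_i})$.
\end{enumerate}
\end{pro}

\begin{lem}
\label{lem:disk}
If $K=K_\tau$ is nontrivial and meets a primitive disk $D$ transversely in $w$ points, then $b_1(K) \leq w$.
\end{lem}

\begin{proof}
Let $A \subset H$ be an annulus with one boundary component $K$ and the other on $\partial H$. Isotope $D$ to minimize first $|K \cap D|$ and then $|A \cap D|$. Up to isotopy, $\tau$ is the only nonseparating disk in the compression body $H \setminus N(K)$. Since $\tau$ is not primitive, $K \cap D \neq \emptyset$.

No curve of $A \cap D$ is essential in $A$, because $K$ is not null homotopic in $H$. An innermost disk argument excludes the inessential curves. No arc of $A \cap D$ has both ends on $K$, because an outermost one would let us reduce $|K \cap D|$. So every point of $K \cap D$ is the end of a spanning arc of $A$.

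Let $U$ be the unknotted solid torus obtained by cutting $H$ along $D$. The pieces of $A$ adjacent to $K$ are disjoint disks, and they show that the arcs of $K \cap U$ are simultaneously parallel into $\partial U$. The complementary solid torus is $H' \cup N(D)$. It meets $K$ in parallel copies of the cocore arc of the $2$-handle $N(D)$. These are simultaneously boundary parallel, by means of a disk in $H'$ whose boundary crosses $\partial D$ once. Hence $\partial U$ gives a $(1,|K \cap D|)$ position.
\end{proof}

The next lemma contains Kim's theorem \cite{kim} that $3$-bridge knots of tunnel number one have $b_1=1$.

\begin{lem}
\label{lem:half}
If $g(E(K))=2$, then $b_0(K) \geq 2b_1(K)$.
\end{lem}

\begin{proof}
Write $K=K_\tau$ and apply Proposition~\ref{pro:cm}. Let $m$ be the last index for which $\Pi_m$ contains a primitive disk, and let $D$ be such a disk. If $m=s$, then $K$ meets $D$ once, so $b_1(K)=1$ by Lemma~\ref{lem:disk} and we are done. Suppose $m<s$. Then $\Pi_m \cup \{\tau_m\} = \{D\} \cup \Pi_{m+1}$.

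Three disjoint nonparallel disks $\lambda,\rho,\sigma$ are dual to a spine of $H$ which is a $\theta$-curve, with edges $e_\lambda,e_\rho,e_\sigma$. Its three cycles are $K_\lambda = e_\rho \cup e_\sigma$, $K_\rho = e_\lambda \cup e_\sigma$ and $K_\sigma = e_\lambda \cup e_\rho$. Two such disks $\lambda,\rho$ are dual to a wedge of two circles, namely $K_\lambda$ and $K_\rho$. We allow these spines to be moved by isotopy in $H$, while $D$ stays fixed. The vertices are always taken off $D$.

We may collapse the edge $e_\sigma$ of the $\theta$-curve by sliding one end of each of the other two edges along it. The result is a wedge dual to $\{\lambda,\rho\}$. Its circles meet $D$ in as many points as the corresponding cycles of the $\theta$-curve did.

Call a copy of $K_\lambda$ \emph{short} if $2|K_\lambda \cap D| \leq b_0(K_\lambda)$. We show by induction that for $m < i \leq s$ there is a wedge dual to $\Pi_i$ with both circles short.

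For $i=m+1$, take the $\theta$-curve dual to $\{D\} \cup \Pi_{m+1}$. It meets $D$ in a single point, which lies on $e_D$. Collapsing $e_D$ gives a wedge in which each circle meets $D$ once. Both circles are nontrivial knots, so both are short.

Now suppose we have such a wedge for $\Pi_i = \{\lambda,\rho\}$. Cutting $H$ along $\Pi_i$ gives a ball containing $\tau_i$, which can be shrunk toward the vertex of the wedge. Hence a $\theta$-curve dual to $\Pi_i \cup \{\tau_i\}$ is obtained by changing the wedge only in a small neighborhood of its vertex, away from $D$. In this $\theta$-curve the edge $e_{\tau_i}$ misses $D$, and $K_\lambda$ and $K_\rho$ are still short. By Proposition~\ref{pro:cm}(4),
$$2|K_{\tau_i} \cap D| = 2|K_\lambda \cap D| + 2|K_\rho \cap D| \leq b_0(K_\lambda)+b_0(K_\rho) \leq b_0(K_{\tau_i}).$$
So all three cycles are short. If $i<s$, we collapse the edge dual to the disk that is not in $\Pi_{i+1}$, completing the inductive step.

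For $i=s$ the same argument gives a short copy of $K$, and Lemma~\ref{lem:disk} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sum} and~\ref{thm:main}]
To each $K_i$ we associate the two numbers $b_1(K_i)$ and $b_0(K_i)-b_1(K_i)$, in this order. Choosing $g_i=2$, $1$ or $0$ amounts to selecting neither number, the first, or both. Then $\sum b_{g_i}(K_i)$ is the sum of the selected numbers, and $2n-\sum g_i$ is the number of selections.

By Lemma~\ref{lem:half} the first number of $K_i$ is at most the second. Hence, for every $j$, some selection of this kind consists of $c_1,\dots,c_j$. Theorem~\ref{thm:sum} now follows from Lemma~\ref{lem:min}.

If every $K_i$ is $K$, then $c_1=\dots=c_n=b_1(K)$, and so $j = \lfloor (n-1)/b_1(K) \rfloor$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{The examples.}

We construct knots that cross a primitive disk $b$ times, and we bound the rank of $\pi_1(E(nK))$ from below using a $b$-dimensional representation. Bounding rank by means of a representation in which the Fox derivatives of the relators vanish is an idea used by Lustig and Moriah \cite{lm}. Pairs of companion matrices that differ by a pseudo-reflection are familiar from Levelt's description of hypergeometric groups (see \cite{bh}). Lower bounds for the torus bridge numbers of twisted torus knots were obtained by different methods in \cite{btz}.

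Fix $b \geq 1$. Choose an odd prime $\ell$ that does not divide $b+1$, and put $M=\ell b$. Since $b+1$ is prime to $M$, we can choose a prime $q$ and integers $a,k$ with
$$q \equiv 1, \qquad a \equiv -1, \qquad k(b+1) \equiv -1 \pmod M.$$
Let $p=aq+1$, and note that $M$ divides $p$.

Write $S^3 = W_x \cup (T \times [0,1]) \cup W_y$, where $T=\R^2/\Z^2$ and $W_x$, $W_y$ are solid tori with cores $x$, $y$. Here $\partial W_x = T \times \{0\}$ and $\partial W_y = T \times \{1\}$. We choose coordinates so that a curve of slope $(i,j)$ represents $x^i$ in $W_x$ and $y^j$ in $W_y$.

Let $P$ be $T$ with a small disk about the origin removed, and take $H = P \times [0,1]$. Then $H'$ is the union of $W_x$, $W_y$ and a $1$-handle. Using this $1$-handle as base point, $\pi_1(H')$ is free on $x$ and $y$. For a primitive vector $v=(i,j)$, let $\alpha_v \subset P$ be the arc given by the segment from $0$ to $v$, and let $D_v = \alpha_v \times [0,1]$. The two sides $\alpha_v \times \{0\}$ and $\alpha_v \times \{1\}$ represent $x^i$ and $y^j$, so $\partial D_v$ represents $x^iy^{-j}$.

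Consider the vectors
$$u=(p,q), \qquad e=(a,1), \qquad d=u-e, \qquad v=bu+e.$$
As $u,e$ is a basis of $\Z^2$, the disks $D_u$, $D_e$ and $D_d$ are disjoint, and $D_v$ is disjoint from $D_u$. The disk $D_e$ is primitive, because $\alpha_e$ crosses a meridian of $W_y$ once. The knot $K_0 = K_{D_v}$ is the torus knot of slope $v$ in $P \times \{1/2\}$. It meets $D_u$, $D_e$ and $D_d$ coherently, in $1$, $b$ and $b+1$ points respectively.

Let $h \colon H \to H$ consist of $k$ full twists along $D_d$, in the direction specified in the proof of the next lemma. We define
$$K = h(K_0) = K_\tau, \qquad \text{where } \tau = h(D_v).$$
Thus $K$ is a twisted torus knot, obtained from $K_0$ by $k$ full twists on $b+1$ parallel strands. Since $h$ fixes $D_e$, the knot $K$ meets $D_e$ in $b$ points. Let $G=\pi_1(E(K))$.

\begin{lem}
\label{lem:group}
With $z = x^{a-p}y^{q-1}$ we have
$$G = \langle x,y \mid (x^pz^k)^b\,x^a = (y^qz^k)^b\,y \rangle,$$
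and $\mu = y^qx^{-p}$ is a meridian.
\end{lem}

\begin{proof}
The exterior $E(K)$ is obtained from $H'$ by attaching a $2$-handle along $\partial\tau$, so the relation says that the two sides of $\tau$ represent the same element.

We have $v=(b+1)u-d$. Therefore the interior of the segment from $0$ to $v$ crosses the lifts of $\alpha_d$ exactly $b$ times, and the $j$th crossing lies on the segment from $ju$ to $ju-d$. Sliding each crossing along this segment to $ju$ deforms $\alpha_v$ to the path through $0,u,2u,\dots,bu,v$.

At each crossing, the twist inserts the $k$th power of the loop $\partial D_d$. It does so on both sides of $D_v$, in the same direction. Based at $ju$, the loop that follows $-d$ in $P \times \{0\}$ and returns in $P \times \{1\}$ represents $z$; we choose the direction of twisting so that $z^k$ is inserted. The first $b$ steps of the path are equal to $u$ and the last is $e$. Hence the two sides of $\tau$ represent $(x^pz^k)^bx^a$ and $(y^qz^k)^by$.

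Finally, $D_u=h(D_u)$ misses $\tau$ and meets $K$ once. So $\partial D_u$, which represents $x^py^{-q} = \mu^{-1}$, is a meridian.
\end{proof}

Let $\F$ be the field with $q$ elements. Given a representation $\phi$ of a group on $\F^b$, a \emph{cocycle} is a map $f$ from the group to $\F^b$ with $f(gg') = f(g)+\phi(g)f(g')$. Equivalently, the maps $\xi \mapsto \phi(g)\xi+f(g)$ form an affine action. The cocycles form a vector space, and a cocycle is determined by its values on any generating set.

\begin{lem}
\label{lem:rep}
There are a representation $\phi \colon G \to GL_b(\F)$ and a line $L \subset \F^b$ such that the space of cocycles has dimension $2b$, and $f(\mu) \in L$ for every cocycle $f$.
\end{lem}

\begin{proof}
Since $\ell$ divides $q-1$, there is an element $\omega \in \F^\times$ of order $\ell$. Let $A$ and $S$ be the companion matrices of $t^b-\omega$ and of $t^b+\dots+t+1$, and put
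$$X=A^{b+1}, \qquad Y=SA^{-1}.$$
Then $A^b=\omega I$, so $A^M=X^M=I$. Also $X^b=\omega^{b+1}I \neq I$, so $1$ is not an eigenvalue of $X$.

The matrices $A$ and $S$ agree on a hyperplane, so $Y$ fixes a hyperplane pointwise. Its determinant is $-\omega^{-1}$, which is not $1$ because $\ell$ is odd. Hence $Y$ is diagonalizable over $\F$ and $Y^{q-1}=I$. Let $L$ be its eigenline for the eigenvalue $-\omega^{-1}$.

\medskip

\noindent{Claim.} Any two affine maps $x$, $y$ of $\F^b$ with linear parts $X$, $Y$ satisfy the relation of Lemma~\ref{lem:group}.

\begin{proof}
The linear part of $z$ is $X^{a-p}Y^{q-1}=X^{-1}$. An affine map whose linear part does not have the eigenvalue $1$ has a fixed point, and so has the same order as its linear part. Since $M$ divides both $p$ and $k(b+1)+1$, we get
$$x^p=1, \qquad z^{k(b+1)+1}=1.$$
The linear part of $y^qz^k$ is $YA^{-k(b+1)}=YA=S$. As $I+S+\dots+S^b=0$, it follows that
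$$(y^qz^k)^{b+1}=1.$$
From $x^p=1$ we also have $x^a=zy^{1-q}$. Therefore
$$(x^pz^k)^bx^a = z^{kb+1}y^{1-q} = z^{-k}y^{1-q} = (y^qz^k)^{-1}y = (y^qz^k)^by,$$
proving the claim.
\end{proof}

By the claim, $\phi(x)=X$ and $\phi(y)=Y$ define a representation, and the values $f(x)$ and $f(y)$ of a cocycle can be chosen freely. So the space of cocycles has dimension $2b$.

In each of these affine actions $\mu$ acts as $y^q$. Hence
$$f(\mu) = (I+Y+\dots+Y^{q-1})f(y).$$
This operator preserves $L$, and on the fixed hyperplane of $Y$ it is multiplication by $q=0$. Thus $f(\mu) \in L$.
\end{proof}

\begin{lem}
\label{lem:rank}
$\rank \pi_1(E(nK)) \geq 2n - \lfloor (n-1)/b \rfloor$.
\end{lem}

\begin{proof}
The group $\pi_1(E(nK))$ is the free product of $n$ copies of $G$ amalgamated along $\mu$. We let each copy act by $\phi$. Cocycles $f_1,\dots,f_n$ on the copies combine to a cocycle on the whole group exactly when $f_1(\mu)=\dots=f_n(\mu)$. These values lie in the line $L$, so this imposes at most $n-1$ linear conditions. Hence the space of cocycles has dimension at least $2bn-(n-1)$.

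On the other hand, this dimension is at most $b$ times the rank. Dividing by $b$ and rounding up proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The rank of a knot group is at most the Heegaard genus of the exterior. By Lemma~\ref{lem:rank} with $n=1$, the knot $K=K_\tau$ is nontrivial and $g(E(K))=2$. Since $K$ meets the primitive disk $D_e$ in $b$ points, Lemma~\ref{lem:disk} gives $b_1(K) \leq b$.

Apply Lemma~\ref{lem:upper} with $\lfloor (n-1)/b_1(K) \rfloor$ of the $g_i$ equal to $1$ and the others equal to $2$. Together with Lemma~\ref{lem:rank} this gives:
$$2n - \left\lfloor \frac{n-1}{b} \right\rfloor \leq \rank \pi_1(E(nK)) \leq g(E(nK)) \leq 2n - \left\lfloor \frac{n-1}{b_1(K)} \right\rfloor.$$
Taking $n=b_1(K)+1$ shows that $b_1(K) \geq b$. Hence $b_1(K)=b$, and equality holds throughout for all $n$.

Torus knots have $b_1=1$, and so do satellite knots of tunnel number one, by Morimoto and Sakuma \cite{ms}. So for $b \geq 2$ the knot $K$ is hyperbolic, by Thurston's theorem.

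Finally, the unknot $\partial D_d$ has linking number $\pm(b+1)$ with $K_0$, and $b+1 \geq 2$. By Kouno, Motegi and Shibuya \cite{kms}, twisting along such an unknot produces any given knot type for only finitely many $k$. As $k$ runs through its residue class modulo $M$, we therefore obtain infinitely many knots.
\end{proof}

\begin{rmk}
For $b=3$ we may take $\ell=3$, $q=19$, $a=-1$ and $k=2$. Then $K$ is obtained from the $(-55,58)$ torus knot by two full twists on four strands, and the sequence $g(E(nK))$ is $2,4,6,7,9,11,12,\dots$.
\end{rmk}

\end{document}
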